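# An elementary proof of the equidistribution of dense subgroups of nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard proved that the word balls of a finitely generated nilpotent group equidistribute under any homomorphism with dense image in a closed subgroup of a simply connected nilpotent Lie group. His proof rests on the unique ergodicity of nilflows and on Pansu's theorem on the shape of large balls. We give a short proof that assumes neither. We replace the first by cutting a fundamental domain into finitely many pieces and moving them. We replace the second by repeating each letter of a word $k$ times.

## 1. Introduction

For a simply connected nilpotent Lie group $N$ with lower central series $N=N_1\supset N_2\supset\cdots$, put $d(N)=\sum_{j\ge1}\dim N_j$. For a closed subgroup $G$ of such a group, put $d(G)=d(L)$, where $L$ is the smallest closed connected subgroup containing $G$. For a finitely generated nilpotent group $\Gamma$, put $d(\Gamma)=d(N)$, where $N$ is the Malcev completion of $\Gamma$ modulo torsion. "Bounded" means relatively compact.

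**Theorem 1** (Breuillard [3, Theorem 1.1]). *Let $\Gamma$ be a nilpotent group generated by a finite symmetric set $S$ containing the identity. Let $G$ be a closed subgroup of a simply connected nilpotent Lie group, with Haar measure $\mathrm{vol}_G$. Let $\phi:\Gamma\to G$ be a homomorphism with dense image. Then there is $C>0$ such that*
$$\lim_{n\to\infty}\frac{\#\big(S^n\cap\phi^{-1}(B)\big)}{n^{d(\Gamma)-d(G)}}=C\,\mathrm{vol}_G(B)$$
*for every bounded Borel set $B\subset G$ with $\mathrm{vol}_G(\partial B)=0$.*

### Previous work

Bass [1] and Guivarc'h [6] showed that $\#S^n$ has order $n^{d(\Gamma)}$. Pansu [8] showed that the word metric is asymptotic to a Carnot–Carathéodory metric on an associated graded group, and deduced that $\#S^n/n^{d(\Gamma)}$ converges. This convergence is the case $G=\{1\}$ of Theorem 1. The extension of Pansu's theorem in [4] and its effective form in [5] follow his strategy.

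The only proof of Theorem 1 that I know of is the original one. It has four ingredients:

1. Pansu's metric theorem, which is quoted.
2. The unique ergodicity criterion for nilflows, also quoted, followed by a Følner argument and a smoothing argument.
3. Volume asymptotics for subgroups in quasi-norm balls, obtained from filtrations on exterior powers and limits in a Grassmannian.
4. A reduction to connected $G$.

The later local limit theorems [2, 7] concern random walks rather than word balls.

### What is new

The contribution is a proof of Theorem 1, in full generality, that needs none of these four ingredients.

* Section 2 replaces (2) and (4) by two inclusions of sets. They come from a fundamental domain whose image in $G$ is arbitrarily small. The idea is adapted from the geometric proofs of the density formula for model sets by Schlottmann [11] and by Pogorzelski, Richard and Strungaru [9]. Those proofs concern lattices in direct products, whereas our extension need not split.
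* Section 3 proves the part of (1) that is needed, namely that rescaled word length has a limit. The substitution $s\mapsto s^k$ turns an efficient word at one scale into efficient words at all larger scales, so the limit exists as in Fekete's subadditivity lemma. No graded group or Carnot–Carathéodory metric appears. The substitution is the familiar dilation of a free nilpotent group, but I have not found this use of it in the literature.
* Section 4 replaces (3) by a choice of basis.

### Standard facts and notation

Beyond basic measure theory, we use only the following textbook facts.

**(F1)** A simply connected nilpotent Lie group can be identified with its Lie algebra by the exponential map, and we always do so. The product is given by the Baker–Campbell–Hausdorff (BCH) formula $xy=x+y+\frac12[x,y]+\cdots$, a finite sum. In particular $x^k=kx$. Closed connected subgroups are the subalgebras, continuous homomorphisms are the Lie algebra homomorphisms, and Lebesgue measure is a Haar measure.

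**(F2)** The torsion elements of a finitely generated nilpotent group $\Gamma$ form a finite normal subgroup. If $\Gamma$ is torsion-free, it is a discrete cocompact subgroup of a simply connected nilpotent Lie group $N$. Such a subgroup lies in no proper subalgebra of $N$, and every homomorphism from it to a simply connected nilpotent Lie group extends continuously to $N$ (Malcev; see [10, Theorems 2.1, 2.11, 2.18]).

**(F3)** Haar measure on a locally compact nilpotent group is both left and right invariant.

We first remove the torsion subgroup $T$ of $\Gamma$. Since $G$ is torsion-free, $\phi$ factors through $\Gamma/T$. Choose $c$ with $T\subset S^c$. Then $S^{n-c}T\subset S^n\subset S^nT$. So Theorem 1 for $\Gamma/T$ implies it for $\Gamma$, with the constant multiplied by $\#T$.

From now on $\Gamma\subset N$ is as in (F2), and $\Phi$ is the extension of $\phi$ to $N$. Put
$$L=\Phi(N),\qquad M=\ker\Phi .$$
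The subalgebra $L$ is closed, so it contains $G$. The preimage of any subalgebra containing $G$ contains $\Gamma$, and so equals $N$. Hence $L$ is the smallest such subalgebra, and the exponent in Theorem 1 is
$$D=d(N)-d(L).$$

Fix a Lebesgue measure $\mathrm{vol}_M$ on $M$ (the unit mass if $M=\{0\}$). Fix a bounded Borel set $F_0$ containing the identity with $N=\bigsqcup_{\gamma\in\Gamma}\gamma F_0$.

## 2. Cutting: from counting to volume

**Proposition 2.** *There is $\kappa>0$ with the following property. Let $B$ be as in Theorem 1 and let $\varepsilon>0$. Then there is a bounded open neighbourhood $K$ of the identity in $N$ such that, for every $A\subset N$,*
$$(\mathrm{vol}_G B-\varepsilon)\,\mathrm{vol}_M\{m\in M: mK\subset A\}\ \le\ \kappa\,\#\big(A\cap\phi^{-1}(B)\big)\ \le\ (\mathrm{vol}_G B+\varepsilon)\,\mathrm{vol}_M(M\cap AK).$$

The two subsets of $M$ in this statement are respectively closed and open, so they are measurable.

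**Proof.** *The measure.* Let $H=\Phi^{-1}(G)$, a closed subgroup of $N$ containing $\Gamma$. Let $\sigma:L\to N$ be a linear right inverse of $\Phi$. The map $(m,g)\mapsto m\sigma(g)$ is a homeomorphism $M\times G\to H$. Let $\lambda$ be the image of $\mathrm{vol}_M\otimes\mathrm{vol}_G$ under it.

In these coordinates, right multiplication by $h\in H$ has the form $(m,g)\mapsto(mm',g\Phi(h))$, where $m'\in M$ depends only on $g$ and $h$. It preserves $\lambda$ by Fubini's theorem. So $\lambda$ is a Haar measure on $H$, and it is also left invariant by (F3).

The bounded set $E=F_0\cap H$ satisfies $H=\bigsqcup_\gamma\gamma E$. Hence $\kappa=\lambda(E)$ is positive and finite.

*A thin fundamental domain.* For a bounded symmetric open neighbourhood $U$ of the identity in $G$, put
$$B^+=BU,\qquad B^-=\{g\in G:gU\subset B\}.$$
As $U$ shrinks, $B^+$ decreases to the closure of $B$ and $B^-$ increases to its interior. Since $\partial B$ is null, we can fix $U$ so that both volumes are within $\varepsilon$ of $\mathrm{vol}_GB$.

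By density, the open sets $\phi(\gamma)U$ cover $G$. Finitely many of them, say $\phi(\gamma_i)U$, cover the bounded set $\Phi(E)$. Partition $E$ into Borel sets $E_i$ with $\Phi(E_i)\subset\phi(\gamma_i)U$, and put $F=\bigsqcup_i\gamma_i^{-1}E_i$. Then $F$ is bounded and
$$H=\bigsqcup_{\gamma\in\Gamma}\gamma F,\qquad\lambda(F)=\kappa,\qquad\Phi(F)\subset U .$$
Let $K$ be a bounded symmetric open neighbourhood of the identity in $N$ that contains $\sigma(B^+)F^{-1}$.

*Two inclusions.* Put $P=A\cap\phi^{-1}(B)\subset\Gamma$. We claim that
$$\{m\in M:mK\subset A\}\cdot\sigma(B^-)\ \subset\ PF\ \subset\ (M\cap AK)\cdot\sigma(B^+).$$
Write a point of $H$ in the two ways $\gamma y=m\sigma(g)$, with $\gamma\in\Gamma$, $y\in F$, $m\in M$ and $g\in G$. Applying $\Phi$ gives $g\in\phi(\gamma)U$. Also, if $g\in B^+$, then $\gamma=m\sigma(g)y^{-1}\in mK$. Therefore:

* If $g\in B^-$ and $mK\subset A$, then $\phi(\gamma)\in gU\subset B$ and $\gamma\in mK\subset A$. So $\gamma\in P$.
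* If $\gamma\in P$, then $g\in B^+$, and so $m\in\gamma K\subset AK$.

This proves the claim. Since $\lambda(PF)=\kappa\,\#P$, taking measures proves the proposition. ∎

## 3. Stretching: word length has a scaling limit

This section concerns only $S\subset\Gamma\subset N$. Let $|\gamma|$ denote word length with respect to $S$, and let $r$ be the nilpotency class of $N$. For $x\in N$, define $q(x)\in\Gamma$ by $x\in q(x)F_0$, and put
$$\rho(x)=|q(x)|.$$
This is a Borel function on $N$ that extends word length.

Choose a basis $(e_i)$ of $N$ such that each $N_j$ is spanned by some of the $e_i$. The *weight* $w_i$ is the largest $j$ with $e_i\in N_j$. Let $\|\cdot\|$ be the supremum norm in this basis. For $t>0$, define a linear map $\delta_t$ and a box $Q_t$ by
$$\delta_te_i=t^{w_i}e_i,\qquad Q_t=\delta_t\{x:\|x\|\le1\}.$$
Note that $Q_t^{-1}=Q_t$. Implied constants depend only on $N$, $S$, $F_0$ and the basis, unless a subscript says otherwise.

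Since $[N_i,N_j]\subset N_{i+j}$, the expression $\delta_{1/t}[\delta_tx,\delta_ty]$ is a polynomial in $x$, $y$ and $1/t$. By BCH, so is
$$x*_ty=\delta_{1/t}(\delta_tx\cdot\delta_ty).$$
On bounded sets, the maps $*_t$ with $t\ge1$ are therefore uniformly bounded and equicontinuous. We record three consequences.

**(a)** For $t\ge1$ we have $Q_tQ_t\subset Q_{O(t)}$.

**(b)** For each $x\in N$, we have $\delta_{1/t}\,q(\delta_tx)\to x$ as $t\to\infty$.

**(c)** For each $x\in N$ and $\varepsilon>0$ there is $\eta>0$ such that, if $t\ge1$ and both $\delta_{1/t}y$ and $\delta_{1/t}z$ are within $\eta$ of $x$, then $y^{-1}z\in Q_{\varepsilon t}$.

Statement (a) is the uniform boundedness. The point in (b) equals $x*_t\delta_{1/t}(f^{-1})$ for some $f\in F_0$, and $x*_t0=x$. Statement (c) holds because $(-x)*_tx=0$.

The key lemma says that repeating every letter of a long word hardly moves its rescaled value.

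**Lemma 3.** *For a word $\gamma=s_1\cdots s_n$ with $s_i\in S$ and an integer $k\ge1$, put $\gamma^{(k)}=s_1^k\cdots s_n^k\in S^{kn}$. Uniformly in the word and in $k$,*
$$\|\delta_{1/n}\gamma\|=O(1),\qquad\big\|\delta_{1/(kn)}\gamma^{(k)}-\delta_{1/n}\gamma\big\|=O(1/n).$$
*In particular, $S^n\subset Q_{O(n)}$.*

**Proof.** We claim that for $0\le p\le n$,
$$s_1^k\cdots s_p^k=\sum_{j=1}^rk^jW_j(p),\qquad W_j(p)\in N_j,\qquad\|W_j(p)\|=O(p^j),$$
with $W_j(p)$ independent of $k$.

Start from $W_j(0)=0$. Multiply on the right by $s_{p+1}^k=ks_{p+1}$, expand by BCH, and collect powers of $k$. This expresses $W_j(p+1)-W_j(p)$ as a fixed linear combination of iterated brackets, possibly of length one. The entries of each bracket are $a\ge1$ copies of $s_{p+1}$ and vectors $W_{j_1}(p),\dots,W_{j_b}(p)$, where $a+j_1+\dots+j_b=j$.

By induction on $p$, each such bracket lies in $N_j$; in particular it vanishes if $j>r$. Since $j_1+\dots+j_b\le j-1$, induction on $j$ bounds its norm by $O((p+1)^{j-1})$. Summing these increments proves the claim.

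The $i$-th coordinate of $W_j(n)$ vanishes when $j>w_i$. So the $i$-th coordinate of $\delta_{1/(kn)}\gamma^{(k)}$ is
$$\sum_{j\le w_i}(kn)^{\,j-w_i}\,\frac{W_j(n)_i}{n^j}.$$
The term $j=w_i$ is $O(1)$ and does not depend on $k$. Every other term is $O(1/n)$. Comparing with $k=1$ proves the lemma. ∎

The converse inclusion is classical [1, 6]. We include the usual proof.

**Lemma 4.** *If $t\ge1$ and $\gamma\in\Gamma\cap Q_t$, then $|\gamma|=O(t)$.*

**Proof.** We use induction on $r$, the case $r=0$ being trivial. Let $Z=N_r$, a central subgroup.

For $s_i\in S$ and $a_i\in\mathbb Z$, BCH shows that the iterated group commutator of $s_1^{a_1},\dots,s_r^{a_r}$ equals
$$a_1\cdots a_r\,[\cdots[s_1,s_2],\dots,s_r].$$
This element of $\Gamma$ has length $O(\max|a_i|)$. By (F2), $S$ generates the Lie algebra $N$, so the brackets $[\cdots[s_1,s_2],\dots,s_r]$ span $Z$. Choose a basis $(z_l)$ of $Z$ among them. It lies in $\Gamma$.

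Let $b\ge2$ be an integer. By its expansion in base $b$, any integer $a$ with $|a|<b^r$ is a sum of $r$ products of $r$ integers of absolute value at most $b$. So $az_l$ has length $O(b)$. Every element of $\Gamma\cap Z\cap Q_t$ has the form $\sum_la_lz_l+z'$, with integers $a_l=O(t^r)$ and with $z'$ in a fixed bounded, hence finite, subset of $\Gamma$. This proves the lemma for $\gamma\in Z$.

The image of $\Gamma$ in $N/Z$ is cocompact. It is also discrete: since $\Gamma\cap Z$ is cocompact in $Z$, any bounded part of the image lifts to a bounded subset of $\Gamma$.

Now let $\gamma\in\Gamma\cap Q_t$. The induction hypothesis in $N/Z$ gives $\alpha\in\Gamma$ with $|\alpha|=O(t)$ and $\alpha^{-1}\gamma\in Z$. By Lemma 3 and (a), $\alpha^{-1}\gamma\in Q_{O(t)}$. Hence $|\alpha^{-1}\gamma|=O(t)$, and so $|\gamma|=O(t)$. ∎

Since $F_0$ is bounded, the two lemmas and (a) give a constant $R\ge1$ such that, for all $t\ge1$ and $x\in N$,
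$$x\in Q_t\ \Longrightarrow\ \rho(x)\le Rt,\qquad\qquad\rho(x)\le t\ \Longrightarrow\ x\in Q_{Rt}.\tag{1}$$

**Proposition 5.** *For every $x\in N$, the limit $\ell(x)=\lim_{t\to\infty}\rho(\delta_tx)/t$ exists and is finite.*

**Proof.** Put $\gamma_t=q(\delta_tx)$. By (1), $|\gamma_t|/t$ is bounded for $t\ge1$. Fix $a>\liminf_{t\to\infty}|\gamma_t|/t$ and $\varepsilon>0$, and take $\eta$ from (c).

There are arbitrarily large $t$ for which $\gamma_t$ is a word of exactly $n=\lceil at\rceil$ letters, since $S$ contains the identity. Apply the linear map $\delta_{n/t}$, whose norm is $O_a(1)$, to the second estimate of Lemma 3. This gives
$$\big\|\delta_{1/(kt)}\gamma_t^{(k)}-\delta_{1/t}\gamma_t\big\|=O_a(1/t)\qquad\text{for all }k\ge1.$$
By (b), we can therefore fix one such $t\ge1/\varepsilon$ for which $\delta_{1/(kt)}\gamma_t^{(k)}$ is within $\eta/2$ of $x$ *for every* $k\ge1$.

Now let $u\to\infty$, and put $k=\lfloor u/t\rfloor$. Since $kt/u\to1$, the point $\delta_{1/u}\gamma_t^{(k)}$ is eventually within $\eta$ of $x$. By (b), so is $\delta_{1/u}\gamma_u$. Then (c) gives $(\gamma_t^{(k)})^{-1}\gamma_u\in Q_{\varepsilon u}$. For large $u$, Lemma 4 yields
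$$|\gamma_u|\le kn+O(\varepsilon u).$$
Hence $\limsup_{u\to\infty}|\gamma_u|/u\le n/t+O(\varepsilon)\le a+O(\varepsilon)$. Let $\varepsilon\to0$, and let $a$ decrease to the lower limit. ∎

## 4. Proof of Theorem 1

*Choice of basis.* We choose the basis of Section 3 so that $M$ is also spanned by basis vectors. For each $j$, the space $(M\cap N_j)/(M\cap N_{j+1})$ embeds in $N_j/N_{j+1}$. Pick vectors in $M\cap N_j$ that give a basis of the first space, and add vectors of $N_j$ to get a basis of the second. The union over $j$ is the required basis.

Now $\delta_t$ preserves $M$. Since $\Phi(N_j)=L_j$, the weights of the basis vectors in $M$ add up to
$$\sum_j\dim(M\cap N_j)=\sum_j(\dim N_j-\dim L_j)=D .$$
Thus $\delta_t$ multiplies volumes in $M$ by $t^D$.

*Volume growth in $M$.* The function $\ell$ is Borel, and its definition gives $\ell(\delta_sx)=s\,\ell(x)$ for $s>0$. Together with (1), this shows that $Q_{1/R}\subset\{\ell\le1\}\subset Q_{2R}$. Hence
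$$v=\mathrm{vol}_M\{m\in M:\ell(m)\le1\}$$
is positive and finite. Moreover, $\mathrm{vol}_M\{\ell\le s\}=s^Dv$ is continuous in $s>0$, so $\mathrm{vol}_M\{\ell=1\}=0$.

Put $V(t)=\mathrm{vol}_M\{m\in M:\rho(m)\le t\}$. Then
$$\frac{V(t)}{t^D}=\mathrm{vol}_M\{m\in M:\rho(\delta_tm)\le t\}\ \longrightarrow\ v\qquad(t\to\infty)\tag{2}$$
by dominated convergence. Indeed, the sets in (2) lie in $Q_R$ by (1). By Proposition 5, their indicator functions converge to that of $\{\ell\le1\}$ outside the null set $\{\ell=1\}$.

*Conclusion.* Given $B$ and $\varepsilon$, take $K$ from Proposition 2. For $x\in N$ and $y\in K$, the element $q(x)^{-1}q(xy)$ lies in the finite set $\Gamma\cap F_0KF_0^{-1}$. So there is a constant $c$ with $|\rho(xy)-\rho(x)|\le c$ for all such $x$ and $y$.

Apply Proposition 2 to $A=\{x\in N:\rho(x)\le n\}$, for which $A\cap\Gamma=S^n$. We obtain
$$(\mathrm{vol}_GB-\varepsilon)\,V(n-c)\ \le\ \kappa\,\#\big(S^n\cap\phi^{-1}(B)\big)\ \le\ (\mathrm{vol}_GB+\varepsilon)\,V(n+c).$$
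Divide by $n^D$, let $n\to\infty$ using (2), and then let $\varepsilon\to0$. This proves Theorem 1 with $C=v/\kappa$, which is positive and independent of $B$. ∎

**Remark.** Proposition 2 also covers the other averaging sets of [3, Theorem 3.1]. Suppose that $(A_t)$ is an increasing family of measurable subsets of $N$, that $A_tK\subset A_{(1+o(1))t}$ for every bounded $K$, and that $\mathrm{vol}_M(M\cap A_t)/t^D\to v'$. These conditions follow from the definition of a "nicely growing" family in [3]. Proposition 2 then gives
$$t^{-D}\,\#\big(A_t\cap\phi^{-1}(B)\big)\longrightarrow\frac{v'}{\kappa}\,\mathrm{vol}_G(B).$$
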